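\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[marginratio=1:1]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ppty}[Thm]{Property}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Fold}{\operatorname{Fold}}
\allowdisplaybreaks

\begin{document}

\title[Relations with a fixed number of blocks]{Relations among iterated integrals with a fixed number of alternating blocks, and factorisations of a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charlton asked for a complete family of identities between multiple zeta values in terms of his alternating block decomposition. Modulo products and integrals with fewer blocks, Keilthy found such a family for two and for three blocks.

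We treat every number of blocks. We write down a finite system of linear functional equations, indexed by factorisations of a cycle into transpositions, and prove that it accounts for all of these relations in every weight. The system involves auxiliary polynomials. Eliminating them gives explicit identities between block integrals alone, which cut out the correct dimension up to a factor \(1+O(1/N)\) in weight \(N\). We also extend Zagier's evaluation of \(\zeta(2,\ldots,2,3,2,\ldots,2)\), in the same graded sense, to any number of blocks, using multiple \(t\)-values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Previous results on block relations}

Every multiple zeta value (MZV)
\[
\zeta(k_1,\ldots,k_r)=\sum_{0<n_1<\cdots<n_r}n_1^{-k_1}\cdots n_r^{-k_r}
\]
is, up to sign, an iterated integral \(I(a_0;a_1,\ldots,a_N;a_{N+1})\) with \(a_i\in\{0,1\}\) and \(a_0=0\). Charlton \cite{Cha} cuts the word \(a_0\cdots a_{N+1}\) between any two equal neighbours. If the pieces have lengths \(\ell_0,\ldots,\ell_d\), the integral is written \(I_\bl(\ell_0,\ldots,\ell_d)\). In this notation he generalised the cyclic insertion conjecture of \cite{BBBL}. His paper ends by comparing the rank of his identities with the expected rank of all relations, and by proposing that further block identities might close the gap.

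Hirose and Sato \cite{HS1} proved the generalised cyclic insertion conjecture as a case of their block shuffle identities. Brown and Keilthy showed that the number of blocks defines the coradical filtration on motivic MZV's \cite{Kei}. It is therefore natural to pose Charlton's question for one number of blocks at a time. In what follows, a \emph{block relation} is a combination of motivic integrals with \(d+1\) blocks which vanishes modulo products and integrals with fewer blocks.

Keilthy \cite{Kei} found four kinds of block relation: a dihedral symmetry, a block shuffle relation, a differential equation and a regularisation relation. They are complete for two blocks. For three blocks they are not; the missing relations are in Keilthy's thesis, and the defect is studied in \cite[\S\S2--3]{CK}. We know of no complete system for four or more blocks.

The associator relations and the confluence relations are now known to generate all relations among motivic MZV's \cite{OAI,Hir}. Those relations mix all numbers of blocks, so they do not describe the block relations.

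\subsection{Main results and structure of the paper}

Working modulo products, form the series
\[
F_d(x_0,\ldots,x_d)\coloneqq\sum_{\ell_i\geq1} I_\bl(\ell_0,\ldots,\ell_d)\,x_0^{\ell_0-1}\cdots x_d^{\ell_d-1}\,.
\]
Only the weights \(N=m+d\) with \(m\) even contribute. Following Keilthy, the block relations of weight \(N\) are encoded by a space \(\rr_{d,m}\) of homogeneous polynomials of degree \(m\) in \(x_0,\ldots,x_d\). They are precisely the linear relations satisfied by the coefficients of \((x_0-x_d)r\) for all \(r\in\rr_{d,m}\). We recall this in Section~\ref{sec:block}. The problem is to find equations for \(\rr_{d,m}\).

A \emph{factorisation} is a sequence \(\tau=(\tau_1,\ldots,\tau_d)\) of transpositions whose product is the cycle \((0\,1\,\cdots\,d)\). Permutations are always multiplied from left to right. There are \((d+1)^{d-1}\) factorisations, and the transpositions in each of them are the edges of a tree on \(\{0,\ldots,d\}\).

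A \emph{family of degree \(m\)} is a collection \(R\) of homogeneous polynomials \(R(\eta;u)\in\Q[u_1,\ldots,u_d]\) of degree \(m\), one for each \(\eta\in\{\pm1\}^d\). We put \(u_0=-u_1-\cdots-u_d\).

\begin{Def}[Shuffle and height equations]\label{def:eq}
The \emph{shuffle equations} (S) say that, for \(0<s<d\), the sum of \(R\) over all shuffles of the first \(s\) pairs \((\eta_i,u_i)\) with the last \(d-s\) pairs is zero.

Now choose \emph{heights} \(h_0,\ldots,h_d\in\{0,1,2\}\), not all equal. Call a factorisation \emph{admissible} if each \(\tau_j\) joins two vertices of different heights. Let \(\kappa_j\in\{1,2\}\) be the difference of these heights. Deleting \(\tau_j\) splits the tree in two; let \(\chi_j\) be the sum of the \(u_i\) over the part containing the higher end of \(\tau_j\). The \emph{height equation} for \(h\) is
\begin{equation}\tag{H}
R\big((-1)^{h_1-h_0},\ldots,(-1)^{h_d-h_0};u\big)=\sum_{\tau\text{ admissible}}\ \sum_{\epsilon}R(\epsilon;\kappa_1\chi_1,\ldots,\kappa_d\chi_d)\,.
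\end{equation}
Here \(\epsilon_j=-1\) if \(\kappa_j=1\), while \(\epsilon_j\) takes both values \(\pm1\) if \(\kappa_j=2\).
\end{Def}

\begin{Def}[Folding]\label{def:fold}
For signs \(\eta,\sigma\), put \(\langle\eta,\sigma\rangle=-1\) if both are \(-1\), and \(\langle\eta,\sigma\rangle=1\) otherwise. For \(\sigma\in\{\pm1\}^d\), with \(\sigma_0=1\), define
\begin{align*}
R^\vee(\sigma;v)&\coloneqq2^{-d}\sum_\eta\Big(\prod_{i=1}^d\langle\eta_i,\sigma_{i-1}\sigma_i\rangle\Big)R(\eta;v_1,v_2-v_1,\ldots,v_d-v_{d-1})\,,\\
(\Fold R)(x_0,\ldots,x_d)&\coloneqq\sum_\sigma R^\vee(\sigma;\sigma_1x_1-x_0,\ldots,\sigma_dx_d-x_0)\,.
\end{align*}
The map \(R\mapsto R^\vee\) is a bijection on families of degree \(m\).
\end{Def}

\begin{Thm}[Completeness]\label{thm:main}
Let \(d\geq2\), and let \(m\geq2\) be even. A polynomial lies in \(\rr_{d,m}\) if and only if it equals \(\Fold R\) for a family \(R\) of degree \(m\) satisfying \textup{(S)} and \textup{(H)}.
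\end{Thm}

Equivalently, replace each block integral by the corresponding coefficient of \((x_0-x_d)\Fold R\). Then a combination is a block relation exactly when it becomes a linear consequence of (S) and (H).

The family \(R\) is auxiliary. In Section~\ref{sec:rank} we remove it with explicit differential operators. This turns (S) and (H) into identities (S\('\)) and (H\('\)) which involve only block integrals.

\begin{Thm}[The gap closes to leading order]\label{thm:rank}
Fix \(d\geq2\). As the even integer \(m\) tends to infinity, the polynomials of degree \(m\) satisfying Keilthy's differential equation, \textup{(S\('\))} and \textup{(H\('\))} form a space which contains \(\rr_{d,m}\) with codimension \(O(m^{d-2})\). Here
\[
\dim\rr_{d,m}\sim\frac{m^{d-1}}{2^{d-1}\,d!}\,.
\]
\end{Thm}

For comparison, the dihedral, block shuffle and differential relations leave a space which is asymptotically at least \(2^{2d-1}/(d+1)\) times too large (Proposition~\ref{prop:old}).

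Our last result evaluates the block integrals. Let \(t(k_1,\ldots,k_d)\) and \(e(k_1,\ldots,k_d)\) be the parts of the series \(\zeta(k_1,\ldots,k_d)\) in which all the \(n_i\) are odd, respectively even. So \(t\) is Hoffman's multiple \(t\)-value, and a convergent \(e\) of weight \(N\) is \(2^{-N}\zeta\). Their regularised motivic versions are defined in Section~\ref{sec:background}. Put
\[
T(w)\coloneqq\sum_k t(k)\,w_1^{k_1-1}\cdots w_d^{k_d-1}\,,\qquad E(w)\coloneqq\sum_k e(k)\,w_1^{k_1-1}\cdots w_d^{k_d-1}\,,
\]
and write \(x_{(i\,j)}\coloneqq x_i+x_j\).

\begin{Thm}[Zagier's formula for any number of blocks]\label{thm:zagier}
For every \(d\geq1\), modulo products and terms of coradical degree less than \(d\),
\[
F_d\equiv(-2)^d(x_0-x_d)\Big(E(x_1-x_0,\ldots,x_d-x_0)+\sum_\tau T(x_{\tau_1},\ldots,x_{\tau_d})\Big)\,,
\]
where \(\tau\) runs over all factorisations.
\end{Thm}

These results fall short of closing Charlton's gap exactly. Theorem~\ref{thm:main} is exact but keeps the auxiliary family. Theorem~\ref{thm:rank} has no auxiliary family but is asymptotic, and its identities are vacuous in small weight. All three theorems are graded statements, and we do not lift them to exact identities.

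\medskip

Several of the ideas come from earlier work. The link between blocks and Euler sums goes back to Zhao's two-one formula \cite{Zha}, and Hirose and Sato explain it in \cite{HS3}; folding is a graded form of this link. Our two sets of variables \(u\) and \(v\) are those of Goncharov \cite{Gon98} and \'Ecalle. Lemma~\ref{lem:lower} is Deligne's \(2\)-adic argument \cite{Del}. Sums over trees like the one in (H) occur in work of Charlton, Radchenko and Rudenko \cite{CRR}, and of Kupers, Rudenko and Sierra \cite{KRS}, on Steinberg modules.

The closest predecessor of Theorem~\ref{thm:main} is \cite{HS2}. There Hirose and Sato determine all motivic relations among Euler sums, using a configuration containing \(z\) and \(-z^2\), and a reduction modulo \(2\). Our three heights are a depth graded counterpart of that configuration, and Proposition~\ref{prop:solutions} is the corresponding counterpart of their theorem. Murakami \cite{Mur} proved that every MZV is a combination of multiple \(t\)-values, and \cite{CHS} gives an explicit formula in the opposite direction.

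\medskip

Section~\ref{sec:background} collects the motivic background. In Section~\ref{sec:cyclic} we prove one identity in the group algebra of the symmetric group, on which everything else rests. Section~\ref{sec:block} describes \(\rr_{d,m}\) in the same language. In Section~\ref{sec:solutions} we construct solutions of (S) and (H), and in Section~\ref{sec:complete} we show that there are no others. Theorem~\ref{thm:zagier} is proved in Section~\ref{sec:zagier}, and Theorem~\ref{thm:rank} in Section~\ref{sec:rank}. First we spell out the case of three blocks.

\begin{Eg}[Height equations]
For \(d=2\) the factorisations are \((0\,1)(0\,2)\), \((1\,2)(0\,1)\) and \((0\,2)(1\,2)\). The heights \((0,1,0)\), \((0,2,2)\) and \((1,0,2)\) give
\begin{align*}
R(-,+;u,v)&=R(-,-;-v,u+v)\,,\\
R(+,+;u,v)&=\sum\nolimits_{\epsilon,\epsilon'}R(\epsilon,\epsilon';2u,2v)\,,\\
R(-,-;u,v)&=R(-,-;-u,v)+\sum\nolimits_\epsilon\big(R(-,\epsilon;u+v,-2u)+R(\epsilon,-;2v,-u-v)\big)\,.
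\end{align*}
\end{Eg}

\begin{Eg}[Insertion of 2's into \(\zeta(1,3)\)]
For \(d=2\), Theorem~\ref{thm:zagier} reads
\begin{align*}
F_2(x,y,z)\equiv4(x-z)\big(&E(y-x,z-x)+T(x+y,x+z)\\
&+T(y+z,x+y)+T(x+z,y+z)\big)\,.
\end{align*}
The coefficient of \(x^{2a+1}y^{2b+1}z^{2c+1}\) on the left is \((-1)^{a+b+c}\zeta(\{2\}^a,1,\{2\}^b,3,\{2\}^c)\). So the formula evaluates the individual terms of the cyclic insertion sum.
\end{Eg}

\section{Background on motivic iterated integrals}\label{sec:background}

\subsection{The coaction and the block filtration}

Let \(\LL\) be the Lie coalgebra of motivic iterated integrals of positive weight with entries in \(\{0,1,-1\}\), taken modulo products and powers of \(\pi i\). From now on all integrals lie in \(\LL\). It contains the Lie coalgebra of motivic MZV's. We use the following standard facts \cite{Gon05,Bro,Gla}.

\begin{Ppty}\label{ppty}\leavevmode
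\begin{itemize}
\item We have \(I(a;w;b)=I(0;w;b)-I(0;w;a)\), \(I(0;w;-1)=I(0;-w;1)\) and \(I(0;0,\ldots,0;1)=I(0;1;1)=0\). The shuffle of two non-empty words has integral zero.
\item An integral with entries in \(\{0,1\}\) is unchanged by \(0\leftrightarrow1\), and is multiplied by \((-1)^N\) when the whole word is reversed.
\item For \(k\geq2\) we have \(I(0;1,\{0\}^{k-1};1)=-\zeta(k)\) and \(I(0;-1,\{0\}^{k-1};1)=(1-2^{1-k})\zeta(k)\). The values \(\zeta(2k)\) and \(\zeta(\{2\}^k)\) vanish.
\item The graded dual \(\mathfrak g\) of \(\LL\) is a Lie algebra with \([\psi,\phi]=(\psi\otimes\phi-\phi\otimes\psi)\circ D\), where \(D\) sends \(I(a_0;a_1,\ldots,a_N;a_{N+1})\) to
\[
\sum_{r=1}^{N-1}\sum_{p=0}^{N-r}I(a_p;a_{p+1},\ldots,a_{p+r};a_{p+r+1})\otimes I(a_0;a_1,\ldots,a_p,a_{p+r+1},\ldots,a_N;a_{N+1})\,.
\]
\end{itemize}
\end{Ppty}

A \emph{\(d\)-fold bracket} is an element \([\psi_1,[\psi_2,\ldots,\psi_d]]\), with homogeneous \(\psi_j\in\mathfrak g\). An element of \(\LL\) has coradical degree less than \(d\) if every \(d\)-fold bracket vanishes on it.

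\begin{Thm}[Brown, Keilthy; {\cite[\S\S3--4]{Kei}}]\label{thm:BK}
A combination of integrals with \(d+1\) blocks is a block relation if and only if its coradical degree is less than \(d\). In weight \(N\), the quotient by the block relations has the same dimension as the part of length \(d\) and weight \(N\) of the free Lie algebra with one generator in each weight \(3,5,7,\ldots\).
\end{Thm}

\subsection{Sums with prescribed parities}

For \(\sigma\in\{\pm1\}^d\), with \(\sigma_0=1\), put
\begin{equation}\label{eq:Z}
Z(\sigma;k)\coloneqq(-2)^{-d}\sum_{\eta}\Big(\prod_{i=1}^d\langle\eta_i,\sigma_{i-1}\sigma_i\rangle\Big)I(0;\eta_1,\{0\}^{k_1-1},\ldots,\eta_d,\{0\}^{k_d-1};1)\,.
\end{equation}
When \(k_d\geq2\), the real integral on the right is \((-1)^d\sum\prod_i\eta_i^{n_i-n_{i-1}}n_i^{-k_i}\), with \(n_0=0\). So \(Z(\sigma;k)\) is the motivic version of the part of \(\zeta(k)\) with \((-1)^{n_i}=\sigma_i\). We define \(t(k)\coloneqq Z(-1,\ldots,-1;k)\) and \(e(k)\coloneqq Z(1,\ldots,1;k)\). In depth one,
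\begin{equation}\label{eq:depthone}
e(k)=2^{-k}\zeta(k)\,,\quad t(k)=(1-2^{-k})\zeta(k)\quad(k\geq2)\,,\qquad e(1)+t(1)=0\,.
\end{equation}

\section{Cyclic functions, and factorisations of a cycle}\label{sec:cyclic}

\subsection{The cyclic bracket}

\begin{Def}
Let \(c\) be a symmetric function of two points of a set, and let \(\rho\) be a cyclically invariant function of \(d\geq2\) points. Write \(\rho_i\) for the value of \(\rho\) at \(p_0,\ldots,p_d\) with \(p_i\) left out. With indices taken modulo \(d+1\), put
\[
(c\star\rho)(p_0,\ldots,p_d)\coloneqq\sum_{i=0}^dc(p_i,p_{i+1})(\rho_{i+1}-\rho_i)\,.
\]
This is again cyclically invariant. Iterated products \(c_1\star\cdots\star c_d\) are bracketed from the right.
\end{Def}

Each term attaches the omitted point to one of its neighbours. Hence
\begin{equation}\label{eq:trees}
(c_1\star\cdots\star c_d)(p_0,\ldots,p_d)=\sum_\Theta\mu(\Theta)\prod_{j=1}^dc_j(p_{i_j},p_{i'_j})\,,
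\end{equation}
where \(\Theta\) runs over the trees on \(\{0,\ldots,d\}\) with numbered edges \(\{i_j,i'_j\}\). The integers \(\mu(\Theta)\) do not depend on the \(c_j\).

\begin{Lem}\label{lem:cycle}
Put \(J_c\coloneqq\sum_{i<j}c(p_i,p_j)\,(i\,j)\in\Q[S_{d+1}]\). Then \((c_1\star\cdots\star c_d)(p_0,\ldots,p_d)\) is the coefficient of \((0\,1\,\cdots\,d)\) in \([J_{c_1},[J_{c_2},\ldots,J_{c_d}]]\).
\end{Lem}

\begin{proof}
We claim that a bracket of \(s\) such elements is a combination of \((s+1)\)-cycles, modulo products of fewer than \(s\) transpositions, and that the coefficient of each cycle is the \(\star\)-product evaluated along it. This holds for \(s=1\).

Let \(\pi\) be an \((s+1)\)-cycle and \(\tau=(i\,j)\). If \(\pi\) moves neither \(i\) nor \(j\), then \([\tau,\pi]=0\). If it moves both, then \(\tau\pi\) and \(\pi\tau\) are products of \(s-1\) transpositions. If it moves only \(i\), then \(\tau\pi\) is \(\pi\) with \(j\) inserted after \(i\), and \(\pi\tau\) is \(\pi\) with \(j\) inserted before \(i\). This is the recursion which defines \(\star\), so the claim follows. Finally, a \((d+1)\)-cycle is not a product of fewer than \(d\) transpositions.
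\end{proof}

\subsection{The height identity}

Let \(\Gamma\coloneqq\{\pm1\}\times\Q\), written additively: \((\eta,x)+(\eta',x')=(\eta\eta',x+x')\). An even function \(c\) on \(\Gamma\) is regarded as the symmetric function \(c(p,p')=c(p'-p)\). We say that \(c\) is \emph{distributive} if
\[
c(1,2x)=c(1,x)+c(-1,x)\qquad\text{for all }x\neq0\,.
\]

\begin{Prop}\label{prop:height}
Let \(d\geq2\), let \(c_1,\ldots,c_d\colon\Gamma\to\Q\) be even, and put \(g=c_1\star\cdots\star c_d\).
\begin{enumerate}
\item[i)] The function \(g(0,z_1,\ldots,z_d)\) satisfies the shuffle equations in \(z_1,\ldots,z_d\).
\item[ii)] Let \(p_0,\ldots,p_d\in\Gamma\) have heights \(h_i\in\{0,1,2\}\), not all equal. If the heights \(0\) and \(2\) both occur, assume that the \(c_j\) are distributive, and that all points of these two heights have the same sign. Then
\[
g(p_0,\ldots,p_d)=\sum_{\tau\text{ admissible}}\ \sum_{z_j\in Y(\tau_j)}g(0,z_1,\ldots,z_d)\,,
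\]
where \(Y((i\,j))\coloneqq\{z\in\Gamma\mid(h_j-h_i)z=p_j-p_i\}\).
\end{enumerate}
\end{Prop}

\begin{proof}
For \(z\in\Gamma\), let \(B_z\) be the sum of the transpositions \(\tau\) which join different heights and have \(z\in Y(\tau)\). Only finitely many \(B_z\) are non-zero. Let \(\theta_z\) be the part of \(B_z\) joining heights \(0\) and \(2\). Let \(K_c\) be the part of \(J_c\) joining equal heights.

\smallskip\noindent\emph{A commutation rule.}
For \(y\in\Gamma\), let \(J_c(y)\) be the element \(J_c\) formed from the moved points \(p_i-h_iy\). Comparing the coefficient of each transposition, and using distributivity, gives
\begin{equation}\label{eq:moved}
K_c+\sum_zc(z-y)B_z=J_c(y)+c(-1,0)\,\theta_y\,.
\end{equation}
Every transposition in \(B_y\) swaps two moved points which coincide, so it commutes with \(J_c(y)\). Moreover \(B_y-\theta_y\) is the sum over all coinciding pairs with exactly one point of height \(1\). It is therefore fixed under conjugation by each transposition in \(\theta_y\). So \(B_y\) commutes with the right hand side of \eqref{eq:moved}, which means that
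\begin{equation}\label{eq:comm}
[K_c,B_y]=\sum_zc(z-y)[B_y,B_z]\,.
\end{equation}

\smallskip\noindent\emph{Expanding the bracket.}
For \(f\colon\Gamma^s\to\Q\), put \(B(f)\coloneqq\sum f(z_1,\ldots,z_s)B_{z_1}\cdots B_{z_s}\). Then
\[
[B(f),B(f')]=B(f\otimes f'-f'\otimes f)\,,\qquad[K_c,B(f)]=B(c\cdot f)\,,
\]
where, by \eqref{eq:comm},
\[
(c\cdot f)(z_1,\ldots,z_{s+1})=\sum_{i=1}^sc(z_{i+1}-z_i)\big(f(\ldots,\widehat{z_{i+1}},\ldots)-f(\ldots,\widehat{z_i},\ldots)\big)\,.
\]
Expand the bracket of the \(d\) elements \(K_{c_j}+B(c_j)\), using these two rules and the Jacobi identity. The result is the bracket of the \(K_{c_j}\), plus a term \(B(f)\). The function \(f\) depends only on \(c_1,\ldots,c_d\), and not on the points or their heights.

By \eqref{eq:moved} with \(y=0\), the element \(K_c+B(c)\) differs from \(J_c\) by a multiple of \(\theta_0\), and \(\theta_0\) commutes with every \(J_c\). Since \(d\geq2\), our bracket is therefore the one in Lemma~\ref{lem:cycle}. The permutations in the bracket of the \(K_{c_j}\) preserve heights, so the long cycle is not among them. Hence
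\[
g(p_0,\ldots,p_d)=\sum_{\tau\text{ admissible}}\ \sum_{z_j\in Y(\tau_j)}f(z_1,\ldots,z_d)\,.
\]
For \(h=(0,1,\ldots,1)\) the only admissible factorisation is \((0\,1)(0\,2)\cdots(0\,d)\). So \(f(z)=g(0,z)\), which proves ii).

\smallskip\noindent\emph{The shuffle equations.}
Restrict the \(z_i\) to a finite subset of \(\Gamma\), and identify \(f\) with \(\sum f(z)X_{z_1}\cdots X_{z_s}\) in a free associative algebra. The two operations above become the commutator and the derivation \(X_y\mapsto\sum_zc(z-y)[X_y,X_z]\). Both preserve Lie elements. Since Lie elements satisfy the shuffle equations \cite{Reu}, this proves i).
\end{proof}

\subsection{Folding}

\begin{Lem}\label{lem:fold}
Let \(b_1,\ldots,b_d\) be even functions on \(\Gamma\), and put \(\bar b_j(x,y)\coloneqq b_j(1,y-x)+b_j(-1,x+y)\). If \(g=b_1\star\cdots\star b_d\), then
\[
\sum_{\sigma\in\{\pm1\}^d}g\big((1,x_0),(\sigma_1,\sigma_1x_1),\ldots,(\sigma_d,\sigma_dx_d)\big)=(\bar b_1\star\cdots\star\bar b_d)(x_0,\ldots,x_d)\,.
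\]
\end{Lem}

\begin{proof}
The function \(g\) is invariant when \(p\mapsto(-1,0)-p\) is applied to all its arguments. This map sends \((\sigma,\sigma x)\) to \((-\sigma,-\sigma x)\). So the left hand side is half the sum in which \(x_0\) also carries a sign. Now use induction on \(d\), the case \(d=1\) being the definition. In each term of \(b_1\star\rho\), the omitted point occurs only in the factor \(b_1\). Summing over its sign replaces \(b_1\) by \(\bar b_1\), whatever the sign of its neighbour.
\end{proof}

\section{Block integrals as cyclic functions}\label{sec:block}

The results of this section are due to Keilthy \cite{Kei}. We include proofs in order to fix the signs. For odd \(k\geq3\), put
\[
\beta_k(x,y)\coloneqq2^{-k}(x-y)^{k-1}+(1-2^{-k})(x+y)^{k-1}\,.
\]

\begin{Lem}\label{lem:two}
We have \(F_1(x,y)=-2(x-y)\sum_{k\geq3\text{ odd}}\zeta(k)\beta_k(x,y)=-2(x-y)\big(E(y-x)+T(x+y)\big)\).
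\end{Lem}

\begin{proof}
Let \(n=a+b+1\geq1\). Zagier's theorem \cite{Zag}, in its motivic form \cite[\S\S3--4]{Bro}, gives
\[
I_\bl(2a+3,2b+2)=2\Big(\binom{2n}{2a+2}-(1-2^{-2n})\binom{2n}{2b+1}\Big)\zeta(2n+1)\,.
\]
This includes the divergent case \(a=-1\). The right hand side is the coefficient of \(x^{2a+2}y^{2b+1}\) in \(-2(x-y)\zeta(2n+1)\beta_{2n+1}\). The other coefficients follow because both sides are antisymmetric in \(x\) and \(y\). The second equality is \eqref{eq:depthone}.
\end{proof}

For functions \(f\) of \(r+1\) points and \(g\) of \(s+1\) points, put
\begin{multline*}
(f\circ g)(p_0,\ldots,p_{r+s})\coloneqq\sum_{i=0}^sf(p_i,\ldots,p_{i+r})\\
\times\big(g(p_0,\ldots,p_i,p_{i+r+1},\ldots,p_{r+s})-g(p_0,\ldots,p_{i-1},p_{i+r},\ldots,p_{r+s})\big)\,.
\end{multline*}
Write \(c_{ij}=c(p_i,p_j)\). For a function \(\rho\) of \(d\) points we then have
\begin{equation}\label{eq:circ}
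c\circ\rho=\sum_{i=0}^{d-1}c_{i,i+1}(\rho_{i+1}-\rho_i)\,,\qquad\rho\circ c=\rho_d(c_{0d}-c_{d-1,d})+\rho_0(c_{01}-c_{0d})\,.
\end{equation}

\begin{Prop}\label{prop:block}
Let \(\phi=[\psi_1,[\psi_2,\ldots,\psi_d]]\), and write \(\psi_j(F_1)=(x-y)c_j(x,y)\). Then \(\phi(F_s)=0\) for \(s<d\), and
\[
\phi(F_d)=(x_0-x_d)\,c_1\star\cdots\star c_d\,.
\]
\end{Prop}

\begin{proof}
Encode \(I_\bl(\ell_0,\ldots,\ell_s)\) by the word \(\mathsf t^{\ell_0-1}\mathsf s\,\mathsf t^{\ell_1-1}\cdots\mathsf s\,\mathsf t^{\ell_s-1}\). Thus \(\mathsf t\) records a change of letter and \(\mathsf s\) a repetition. For \(\psi\in\mathfrak g\) put \(W_\psi\coloneqq\sum_w\psi(I(w))\,w\). Every word in \(W_\psi\) contains an \(\mathsf s\), because \(\zeta(\{2\}^k)=0\).

A subsequence contributes to \(D\) only when its end points differ. It then corresponds to a subword with an odd number of \(\mathsf t\)'s, and the quotient sequence is obtained by replacing this subword with one \(\mathsf t\). Hence
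\[
W_{[\psi,\phi]}=\delta_\psi W_\phi-\delta_\phi W_\psi\,,
\]
where \(\delta_\psi\) is the derivation \(\mathsf t\mapsto W_\psi\), \(\mathsf s\mapsto0\). This gives the first claim.

Identify words with monomials as in \(F_s\). If a derivation kills \(\mathsf s\) and sends \(\mathsf t\) to \((x_0-x_r)f\), then it sends \(\mathsf t^n\) to \((x_0^n-x_r^n)f\). So it acts on polynomials as \(g\mapsto f\circ g\). Let \(c=c_1\) and \(\rho=c_2\star\cdots\star c_d\). By induction and \eqref{eq:circ}, \(\phi(F_d)\) is the first of the following expressions minus the second:
\begin{gather*}
(x_0-x_d)\,c\circ\rho+(x_0-x_1)c_{01}\rho_0-(x_{d-1}-x_d)c_{d-1,d}\rho_d\,,\\
(x_0-x_d)c_{0d}(\rho_d-\rho_0)+(x_0-x_1)c_{01}\rho_0-(x_{d-1}-x_d)c_{d-1,d}\rho_d\,.
\end{gather*}
The difference is \((x_0-x_d)\,c\star\rho\).
\end{proof}

\begin{Def}
Let \(\rr_{d,m}\) be the span of the polynomials \(\beta_{k_1}\star\cdots\star\beta_{k_d}\) of degree \(m\), with all \(k_j\geq3\) odd.
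\end{Def}

By Theorem~\ref{thm:BK}, Lemma~\ref{lem:two} and Proposition~\ref{prop:block}, this space encodes the block relations as stated in the introduction. Theorem~\ref{thm:BK} and Witt's formula also give \(\dim\rr_{d,m}\sim m^{d-1}/(2^{d-1}d!)\).

\section{Solutions of the shuffle and height equations}\label{sec:solutions}

Suppose the vertices of a tree carry elements \(q_0,\ldots,q_d\) of an abelian group, with sum zero. The \emph{flow} through an edge is the sum of the \(q_i\) on one side of it. It is defined up to sign.

\begin{Def}
Let \(a_j(\pm1;\chi)\), for \(1\leq j\leq d\), be even power series in \(\chi\). In the notation of \eqref{eq:trees}, and with \(\eta_0=1\), put
\[
R_{a_1,\ldots,a_d}(\eta;u)\coloneqq\sum_\Theta\mu(\Theta)\prod_{j=1}^da_j(\eta_{i_j}\eta_{i'_j};\chi_j)\,,
\]
where \(\chi_j\) is the flow of \(u_0,\ldots,u_d\) through the \(j\)-th edge of \(\Theta\).

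The \emph{basic families} are those in which each \(a_j\) is one of \(\alpha_1,\alpha_3,\alpha_5,\ldots\). Here \(\alpha_1(1;\chi)=0\) and \(\alpha_1(-1;\chi)=1\), and for \(k\geq3\),
\[
\alpha_k(1;\chi)=\chi^{k-1}\,,\qquad\alpha_k(-1;\chi)=(2^{1-k}-1)\chi^{k-1}\,.
\]
\end{Def}

\begin{Lem}\label{lem:basic}
For \(d\geq2\), every basic family satisfies \textup{(S)} and \textup{(H)}.
\end{Lem}

\begin{proof}
First let the \(c_j\) be even, distributive and finitely supported functions on \(\Gamma\). Put \(a_j(\eta;\chi)=\sum_sc_j(\eta,s)\exp(s\chi)\) and \(g=c_1\star\cdots\star c_d\).

Let \(s\in\Q^d\) and \(s_0=0\). For any tree, the differences of the \(s_i\) along the edges are coordinates on \(\Q^d\), and \(u\cdot s\) is the sum over the edges of the difference times the flow. Therefore
\[
R_{a_1,\ldots,a_d}(\eta;u)=\sum_{s\in\Q^d}g\big(0,(\eta_1,s_1),\ldots,(\eta_d,s_d)\big)\exp(u\cdot s)\,,
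\]
and the sum is finite. So (S) follows from Proposition~\ref{prop:height}~i).

For (H), apply Proposition~\ref{prop:height}~ii) to \(p_i=((-1)^{h_i-h_0},s_i)\), multiply by \(\exp(u\cdot s)\), and sum over \(s\). For an admissible \(\tau\), the elements of \(Y(\tau_j)\) are the \((\epsilon_j,s'_j)\), where \(\epsilon_j\) is as in Definition~\ref{def:eq} and \(\kappa_js'_j\) is the value of \(s\) at the higher end of \(\tau_j\) minus its value at the lower end. Thus \(u\cdot s=\sum_j\kappa_j\chi_js'_j\), and we obtain (H).

The series \(a\) which arise in this way are the following. The series \(a(1;\chi)\) is any finite combination of the \(\cosh(s\chi)\) with \(s\in\Q\), and
\[
a(-1;\chi)=a(1;\chi/2)-a(1;\chi)+\lambda\,,
\]
where \(\lambda=c(-1,0)\) is arbitrary. By Vandermonde's determinant, such series agree with any given \(\alpha_k\) to arbitrarily high order. Since (S) and (H) hold degree by degree, they hold for the basic families.
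\end{proof}

\begin{Lem}\label{lem:foldbasic}
Put \(\beta_1\coloneqq0\). The basic family formed from \(\alpha_{k_1},\ldots,\alpha_{k_d}\) folds to \((-1)^{d-1}\beta_{k_1}\star\cdots\star\beta_{k_d}\).
\end{Lem}

\begin{proof}
Call the family \(R\). Put \(b_j(\pm1,\chi)\coloneqq\frac12\big(\alpha_{k_j}(1;\chi)\pm\alpha_{k_j}(-1;\chi)\big)\) and \(g=b_1\star\cdots\star b_d\). Then \(\bar b_j=\beta_{k_j}\). By Lemma~\ref{lem:fold} and the translation invariance of \(g\), it is enough to prove
\begin{equation}\label{eq:swap}
R^\vee(\sigma;v)=(-1)^{d-1}g\big(0,(\sigma_1,v_1),\ldots,(\sigma_d,v_d)\big)\,.
\end{equation}

For \(q_0,\ldots,q_d\in\Gamma\) with sum zero, let \(\hat g(q)\) be the tree sum \eqref{eq:trees} with \(b_j\) evaluated at the flow of \(q\) through the \(j\)-th edge. Let \(\rho=b_2\star\cdots\star b_d\). The flow into a leaf is its own label, and removing the leaf adds that label to its neighbour. Hence
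\[
\hat g(q)=\sum_{i=0}^d\big(b_1(q_{i+1})-b_1(q_i)\big)\,\hat\rho(\ldots,q_i+q_{i+1},\ldots)\,.
\]
Now take \(q_i=p_i-p_{i-1}\), with cyclic indices. The definition of \(\star\) reads \(g(p)=\sum_i\big(b_1(q_i)-b_1(q_{i+1})\big)\rho_i\), and leaving out \(p_i\) merges \(q_i\) with \(q_{i+1}\). So \(g(p)=(-1)^{d-1}\hat g(q)\), by induction on \(d\).

Write \(q_i=(\gamma_i,u_i)\). For each tree, the signs \(\gamma_1,\ldots,\gamma_d\) correspond bijectively to the signs \(\omega_j\) of the flows, and \(\gamma_i\) is the product of the \(\omega_j\) over the edges at \(i\). So \(\prod_i\langle\eta_i,\gamma_i\rangle=\prod_j\langle\eta_{i_j}\eta_{i'_j},\omega_j\rangle\). It follows that
\[
\sum_\gamma\Big(\prod_{i=1}^d\langle\eta_i,\gamma_i\rangle\Big)\hat g(q)=R(\eta;u)\,.
\]
Fourier inversion on \(\{\pm1\}^d\) now gives \eqref{eq:swap}.
\end{proof}

\section{Completeness of the equations}\label{sec:complete}

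Fix \(d\geq2\) and an even \(m\geq2\). Theorem~\ref{thm:main} will follow from the next statement.

\begin{Prop}\label{prop:solutions}
The solutions of \textup{(S)} and \textup{(H)} of degree \(m\) are spanned by the basic families.
\end{Prop}

We prove it by bounding two dimensions, each by a reduction modulo \(2\). For a family \(R\), write
\[
G(u)\coloneqq R(-1,\ldots,-1;u)\,,
\]
and let \(G^{\mathrm{ev}}\) be the part of \(G\) in which every exponent is even. Identify \(u_1^{n_1}\cdots u_d^{n_d}\) with the word \(X_{n_1}\cdots X_{n_d}\). Let \(L_{d,m}\) be the part of length \(d\) and degree \(m\) of the free Lie algebra on \(X_0,X_2,X_4,\ldots\). If \(R\) satisfies (S), then \(G\) is a Lie element by Ree's theorem \cite{Reu}, and so \(G^{\mathrm{ev}}\in L_{d,m}\).

\begin{Lem}\label{lem:lower}
The basic families of degree \(m\) span a space of dimension at least \(\dim L_{d,m}\).
\end{Lem}

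\begin{proof}
Multiply \(\alpha_k\) by \(2^{k-1}\). It then has integer coefficients, with \(\alpha_k(1;\chi)\equiv0\) and \(\alpha_k(-1;\chi)\equiv\chi^{k-1}\) modulo \(2\). In \(G\), an edge which avoids the vertex \(0\) has sign \(+1\). So only the stars centred at \(0\) survive modulo \(2\). By Lemma~\ref{lem:cycle} they give
\[
G\equiv[X_{k_1-1},[X_{k_2-1},\ldots,X_{k_d-1}]]\pmod2\,.
\]
These brackets span a space of dimension \(\dim L_{d,m}\) over \(\mathbb F_2\). The rank over \(\Q\) is at least as large.
\end{proof}

For the upper bound we need the description of factorisations given by Goulden and Yong \cite{GY}. Place \(0,\ldots,d\) in order on a circle. A sequence of \(d\) transpositions is a factorisation if and only if it forms a tree of non-crossing chords and, at each vertex \(i\), the edges \((i\,j)\) occur in the order of increasing \(j-i\) modulo \(d+1\).

\begin{Lem}\label{lem:odd}
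Let \(R\) be a solution of \textup{(S)} and \textup{(H)} of degree \(m\) with integer coefficients. Then \(G\equiv G^{\mathrm{ev}}\pmod2\).
\end{Lem}

\begin{proof}
We use (H) for the heights \(h=(1,0,\ldots,0,2)\). Its left hand side is \(G(u)\).

\smallskip\noindent\emph{The admissible factorisations.}
The star at \(0\) contributes \(G(-u_1,\ldots,-u_{d-1},u_d)\). As \(m\) is even, this equals \(G(u_1,\ldots,u_{d-1},-u_d)\).

In any other admissible factorisation there is a least \(j\geq1\) for which \((j\,d)\) occurs. The vertices \(1,\ldots,j-1\) are joined to \(0\). Since chords do not cross, the vertices \(j+1,\ldots,d-1\) are joined only to \(d\). One edge \(\nu\) remains, and it is \((0\,d)\) or \((0\,j)\). The conditions at \(0\) and \(d\) say that each of the two chains
\[
(0\,1),\ldots,(0\ j{-}1),\nu\qquad\text{and}\qquad(j\,d),\ldots,(d{-}1\ d)
\]
occurs in order. The only further condition is that \(\nu\) comes before \((j\,d)\) if \(\nu=(0\,d)\), and after it if \(\nu=(0\,j)\). So, for fixed \(j\), the factorisations correspond bijectively to all shuffles of the two chains.

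Put \(s=u_j+\cdots+u_d\). The edges supply the following arguments of \(R\).
\[
\begin{array}{c|cccc}
&(0\,i),\ i<j&\nu&(j\,d)&(i\,d),\ i>j\\\hline
\text{sign}&-1&-1&\pm1&\pm1\\
\nu=(0\,d)&-u_i&s&-2u_j&-2u_i\\
\nu=(0\,j)&-u_i&-s&2(s-u_j)&-2u_i
\end{array}
\]
Let \(C\) be the total contribution of these factorisations, so that (H) reads
\begin{equation}\label{eq:flip}
G(u_1,\ldots,u_d)-G(u_1,\ldots,u_{d-1},-u_d)=C\,.
\end{equation}

\smallskip\noindent\emph{The polynomial \(C\) is divisible by \(4\).}
Use the integral coordinates \(u_1,\ldots,u_{d-2},w,u_d\), where \(w=u_{d-1}+u_d\). By \eqref{eq:flip}, \(C\) vanishes at \(u_d=0\).

In each term of \(C\), only the argument supplied by the edge \((d{-}1\ d)\) depends on \(u_d\). That argument is \(2u_d\) or \(2u_d-2w\). Taylor expansion therefore gives \(C\equiv2u_dC'\pmod4\). Here \(C'\) is obtained by differentiating \(R\) with respect to that argument in every term, and then putting \(u_d=0\).

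Modulo \(2\), the last two rows of the table agree. So for fixed \(j\) and fixed signs, the terms of \(C'\) add up modulo \(2\) to a specialised derivative of a complete shuffle sum. This vanishes by (S). Hence \(C'\equiv0\pmod2\), and \(C\equiv0\pmod4\).

\smallskip\noindent\emph{Conclusion.}
By \eqref{eq:flip}, every monomial of \(G\) which is odd in \(u_d\) has even coefficient. In a Lie element, the coefficient of a word \(AX_nB\) is \((-1)^{|B|}\) times the sum of the coefficients of the words \(A'X_n\), where \(A'\) runs over the shuffles of \(A\) with the reverse of \(B\); this is a standard consequence of the shuffle equations. So every monomial of \(G\) with some odd exponent has even coefficient.
\end{proof}

\begin{Lem}\label{lem:upper}
The map \(R\mapsto G^{\mathrm{ev}}\) is injective on the solutions of \textup{(S)} and \textup{(H)} of degree \(m\).
\end{Lem}

\begin{proof}
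Suppose that \(R\neq0\) and \(G^{\mathrm{ev}}=0\). Scale \(R\) so that its coefficients are integers, not all even. Then \(G\equiv0\pmod2\) by Lemma~\ref{lem:odd}.

Let \(\eta\neq(1,\ldots,1)\). Choose \(h_0=0\) and \(h_i\in\{0,1\}\) with \((-1)^{h_i}=\eta_i\). Then (H) writes \(R(\eta;u)\) as a sum of values of \(G\) at integral linear forms. So \(R(\eta;u)\equiv0\pmod2\).

The heights \((0,2,\ldots,2)\) give \(R(1,\ldots,1;u)=2^m\sum_\epsilon R(\epsilon;u)\), which is also even. Thus every coefficient of \(R\) is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solutions} and Theorem~\ref{thm:main}]
By Lemma~\ref{lem:upper}, the space of solutions has dimension at most \(\dim L_{d,m}\). By Lemmas~\ref{lem:basic} and~\ref{lem:lower}, the basic families span a subspace of at least this dimension. This proves the proposition. By Lemma~\ref{lem:foldbasic}, the folds of the basic families of degree \(m\) span exactly \(\rr_{d,m}\). This proves the theorem.
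\end{proof}

\section{Zagier's formula for any number of blocks}\label{sec:zagier}

For points \(p_i=(\sigma_i,x_i)\) of \(\Gamma\), write \(Z(p_1,\ldots,p_d)\coloneqq\sum_kZ(\sigma;k)\prod_ix_i^{k_i-1}\). The next lemma is the usual formula for the depth graded Ihara bracket, in our notation.

\begin{Lem}\label{lem:parity}
Let \(\phi=[\psi_1,[\psi_2,\ldots,\psi_d]]\) and \(b_j(p)\coloneqq\psi_j(Z(p))\). Then the \(b_j\) are even, and
\[
\phi\big(Z(p_1,\ldots,p_d)\big)=(b_1\star\cdots\star b_d)(0,p_1,\ldots,p_d)\,.
\]
\end{Lem}

\begin{proof}
The \(b_j\) are even by \eqref{eq:depthone}. For \(\psi\in\mathfrak g\) and \(\eta=\pm1\), put \(V^\eta_\psi\coloneqq\sum_w\psi(I(0;w;\eta))\,w\in\Q\langle e_0,e_1,e_{-1}\rangle\), and write \(V_\psi=V^1_\psi\). By Property~\ref{ppty}, \(V_\psi\) is a Lie element with no term in \(e_0\) alone. Moreover, the series of \((\psi\otimes\phi)\circ D\) is
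\[
\partial_\psi V_\phi+V_\phi V_\psi\,,
\]
where \(\partial_\psi\) is the derivation \(e_0\mapsto0\), \(e_\eta\mapsto[V^\eta_\psi,e_\eta]\).

Put \(y_\pm=e_1\pm e_{-1}\). Split \(V_\psi=V_++V_-\) into words with an even and an odd number of letters \(y_-\). Then \(V^{-1}_\psi=V_+-V_-\), and so
\[
\partial_\psi y_\gamma=[V_+,y_\gamma]+[V_-,y_{-\gamma}]\,.
\]
Identify \(e_0^{n_0}y_{\gamma_1}e_0^{n_1}\cdots y_{\gamma_s}e_0^{n_s}\) with the function on \(\Gamma^{s+1}\) which equals \(\prod_ix_i^{n_i}\) when \(\sigma_{i-1}\sigma_i=\gamma_i\) for all \(i\), and is zero otherwise. By \eqref{eq:Z}, the depth \(d\) part of \(V_\phi\) takes the value \((-1)^d\phi(Z(p_1,\ldots,p_d))\) at \((0,p_1,\ldots,p_d)\). The depth one part of \(V_{\psi_j}\) is a Lie element, so it depends only on \(p_1-p_0\). It therefore equals \(-b_j\).

Suppose the lowest depth parts of \(V_\psi\) and \(V_\phi\) are \(f\) and \(g\), with \(f\) of depth \(r\). The formulas above show that the corresponding part of \(\partial_\psi V_\phi+V_\phi V_\psi\) is
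\[
f\circ g+f(p_0,\ldots,p_r)\,g(p_r,p_{r+1},\ldots)\,.
\]
For a symmetric \(c\) and a cyclic \(\rho\), antisymmetrising and using \eqref{eq:circ} gives
\[
c\circ\rho+c_{01}\rho_0-\rho\circ c-\rho_dc_{d-1,d}=c\star\rho\,.
\]
By induction, \(V_\phi\) starts in depth \(d\) with \((-1)^db_1\star\cdots\star b_d\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zagier}]
The case \(d=1\) is Lemma~\ref{lem:two}. For \(d\geq2\), we apply a \(d\)-fold bracket \(\phi\) to both sides. Let \(g=b_1\star\cdots\star b_d\), as in Lemma~\ref{lem:parity}. Lemma~\ref{lem:two} says that \(\psi_j(F_1)=-2(x-y)\bar b_j\). So Proposition~\ref{prop:block} and Lemma~\ref{lem:fold} give
\[
\phi(F_d)=(-2)^d(x_0-x_d)\sum_\sigma g\big((1,x_0),(\sigma_1,\sigma_1x_1),\ldots,(\sigma_d,\sigma_dx_d)\big)\,.
\]
By Lemma~\ref{lem:parity}, the term \(\sigma=(1,\ldots,1)\) is \(\phi\big(E(x_1-x_0,\ldots,x_d-x_0)\big)\).

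For any other \(\sigma\), give height \(0\) to the points of sign \(+1\) and height \(1\) to the rest, and apply Proposition~\ref{prop:height}~ii). For an edge \((i\,j)\) joining the two heights, \(Y((i\,j))\) is the single point \((-1,-x_i-x_j)\). Since \(g\) is unchanged when all its arguments are negated, each admissible \(\tau\) contributes \(\phi\big(T(x_{\tau_1},\ldots,x_{\tau_d})\big)\).

A tree has exactly one proper colouring by signs with \(\sigma_0=1\). So every factorisation is admissible for exactly one \(\sigma\), and the theorem follows.
\end{proof}

\section{Identities between block integrals alone}\label{sec:rank}

\subsection{Eliminating the auxiliary family}

For \(\sigma\in\{\pm1\}^d\), put \(\partial_\sigma\coloneqq\partial_{x_0}+\sum_i\sigma_i\partial_{x_i}\). Its kernel consists of the polynomials in the \(v_i=\sigma_ix_i-x_0\). So every \(r=\Fold R\) satisfies Keilthy's differential equation
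\begin{equation}\tag{D}
\Big(\prod_\sigma\partial_\sigma\Big)r=0\,.
\end{equation}
Conversely, every homogeneous solution of (D) is the fold of some family. Indeed, under the pairing between polynomials and constant coefficient operators, the kernel of an operator is the orthogonal of the ideal it generates. The ideal generated by \(\prod_\sigma\partial_\sigma\) is the intersection of the ideals \((\partial_\sigma)\). So the kernel of the product is the sum of the kernels.

To any homogeneous polynomial \(r\) we attach a family \(\Sigma\), by
\[
\Sigma^\vee(\sigma;v)\coloneqq\Big(\prod_{\sigma'\neq\sigma}\partial_{\sigma'}\,r\Big)(0,\sigma_1v_1,\ldots,\sigma_dv_d)\,.
\]

\begin{Lem}\label{lem:invert}
If \(r=\Fold R\), then \(\Sigma(\eta;u)=\Pi R(\eta;u)\) for all \(\eta\), where
\[
\Pi\coloneqq\prod_{\emptyset\neq A\subseteq\{1,\ldots,d\}}\Big({-2}\sum_{i\in A}(\partial_{u_i}-\partial_{u_{i+1}})\Big)\,,\qquad\partial_{u_{d+1}}\coloneqq0\,.
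\]
\end{Lem}

\begin{proof}
The product over \(\sigma'\neq\sigma\) kills every term of \(\Fold R\) except the one indexed by \(\sigma\). On that term \(\partial_{\sigma'}\) acts as \(-2\sum_{i\in A}\partial_{v_i}\), where \(A=\{i\mid\sigma'_i\neq\sigma_i\}\). Finally \(\partial_{v_i}=\partial_{u_i}-\partial_{u_{i+1}}\).
\end{proof}

Every term of (S) and (H) has the form \(R(\eta;Mu)\), with \(M\) in a finite set \(\mathcal M\subset\mathrm{GL}_d(\Q)\) which depends only on \(d\). Let \(\Pi_M\) be the constant coefficient operator such that \(\Pi_M\big(f(Mu)\big)=(\Pi f)(Mu)\) for all \(f\).

\begin{Def}
The identities (S\('\)) and (H\('\)) are obtained from (S) and (H) by the replacement
\[
R(\eta;Mu)\ \longmapsto\ \Big(\prod_{M'\in\mathcal M\setminus\{M\}}\Pi_{M'}\Big)\big(\Sigma(\eta;Mu)\big)\,.
\]
\end{Def}

These are linear identities in the coefficients of \(r\). The coefficient of \(x_0^{n_0}\cdots x_d^{n_d}\) in \(r\) stands for the sum \(\sum_{i=0}^{n_d}I_\bl(n_0+2+i,n_1+1,\ldots,n_{d-1}+1,n_d+1-i)\). So they are identities between block integrals.

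\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Put \(\Omega\coloneqq\prod_{M\in\mathcal M}\Pi_M\). By Lemma~\ref{lem:invert}, \(\Fold R\) satisfies (S\('\)) and (H\('\)) if and only if each of the equations (S) and (H) for \(R\) holds after applying \(\Omega\). Let \(U_m\) be the space of families of degree \(m\) with this property. Then the solutions of (D), (S\('\)) and (H\('\)) of degree \(m\) form the space \(\Fold U_m\).

The operator \(\Omega\) is non-zero and homogeneous, and its order \(\omega\) depends only on \(d\). It maps the polynomials of degree \(m\) in \(d\) variables onto those of degree \(m-\omega\). So its kernel in degree \(m\) has dimension \(O(m^{d-2})\). The number of equations in (S) and (H) also depends only on \(d\). Hence their exact solutions have codimension \(O(m^{d-2})\) in \(U_m\). By Theorem~\ref{thm:main}, the exact solutions fold onto \(\rr_{d,m}\).
\end{proof}

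\subsection{Comparison with the known identities}

\begin{Prop}\label{prop:old}
Fix \(d\geq2\). The polynomials of even degree \(m\) which satisfy the dihedral symmetry, the block shuffle relation and \textup{(D)} form a space of dimension at least
\[
\frac{2^{2d-1}}{d+1}\dim\rr_{d,m}+O(m^{d-2})\,.
\]
\end{Prop}

\begin{proof}
Suppose that \(r\) is cyclically invariant and satisfies the shuffle equations in \(x_1,\ldots,x_d\). Then it has the dihedral symmetry. For each value \(x\), the function \(r_x=r(x,\,\cdot\,)\) is a Lie element in letters \(X_y\). Now \((x_0-x_d)r\) corresponds to \(\sum_xx[X_x,r_x]\). So it satisfies the shuffle equations in all \(d+1\) variables, which is the block shuffle relation.

Let \(W_m\) be the space of solutions of (D) of degree \(m\). The polynomials \(r\in W_m\) just considered form the space \(\operatorname{Hom}_{S_{d+1}}(\Lambda,W_m)\). Here \(\Lambda\) is the representation of \(S_{d+1}\) given by the cyclic Lie operad \cite{GK}, which has dimension \((d-1)!\).

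For \(d\geq2\) the operator in (D) is symmetric in all the variables. It is also surjective. So a permutation \(\pi\) with cycle lengths \(n_i\) satisfies
\[
\sum_m\operatorname{tr}(\pi\mid W_m)\,X^m=\frac{1-X^{2^d}}{\prod_i(1-X^{n_i})}\,.
\]
The trace is \(2^dm^{d-1}/(d-1)!+O(m^{d-2})\) for \(\pi=1\), and \(O(m^{d-2})\) otherwise. Hence the space of homomorphisms has dimension \(2^dm^{d-1}/(d+1)!+O(m^{d-2})\), which is the stated bound.
\end{proof}

\begin{Rem}
The regularisation relation is one polynomial identity of degree \(m\) in \(d\) variables. It can therefore lower the factor in Proposition~\ref{prop:old} by at most \(2^{d-1}d\). So with all four of Keilthy's relations the excess still grows exponentially with the number of blocks, whereas Theorem~\ref{thm:rank} brings the factor down to \(1\).
\end{Rem}

\begin{Rem}
The error term in Theorem~\ref{thm:rank} comes only from the kernel of \(\Omega\). To remove it, it would be enough to find an explicit linear map which sends each \(r\in\rr_{d,m}\) to a solution \(R\) of (S) and (H) with \(\Fold R=r\). We have not found such a map.
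\end{Rem}

\end{document}
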